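\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\Bk{\mathbf k}
\newcommand\Bu{\mathbf u}
\newcommand\SB{\mathscr B}
\newcommand\SE{\mathscr E}
\newcommand\SK{\mathscr K}
\newcommand\SP{\mathscr P}
\newcommand\SW{\mathscr W}
\newcommand\CQ{\mathcal Q}
\newcommand\Fs{\mathfrak s}
\newcommand\iv{^{-1}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\la{\lambda}
\newcommand\g{\gamma}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Spin{\operatorname{Spin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\def\rem#1{\par\medskip\noindent\textbf{Remark #1}\addtocounter{thm}{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

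\begin{document}

\title[Split elements and generalized Green functions]
{Split elements and generalized Green functions for spin groups and for $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lusztig's algorithm determines generalized Green functions up to certain
scalars. We compute these scalars, at explicit unipotent elements, for spin
groups and for the simply connected group of type $E_7$ in odd characteristic.
This settles the case left open by L\"ubeck and Shoji, and disproves their
conjecture on the existence of split elements. For split, simply connected,
almost simple groups, the conjecture fails exactly when $q\equiv 3\pmod 4$ and
the type is $D_{2n}$ or $E_7$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected reductive group over $\BF_q$, with Frobenius map $F$.
Lusztig [L2] showed that the characteristic functions of character sheaves can
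be expressed through generalized Green functions. He also gave an algorithm
which writes the latter in terms of functions $Y_j$, one for each $F$-stable
pair $j=(C,\SE)$ of a unipotent class and a simple equivariant local system on
it. Once $u\in C^F$ is chosen, $Y_j$ is a (twisted) character of the component
group $A_G(u)$, multiplied by a scalar $\g_j$. The algorithm does not give this
scalar. One calls $u$ split if all the $\g_j$ attached to $C$ can be made equal
to $1$.

For ordinary Green functions of exceptional groups, the scalars were found by
Beynon and Spaltenstein [BS] for $E_6,E_7,E_8$ in good characteristic, and the
last cases in bad characteristic were done by Geck [G] and L\"ubeck [Lu]. A
single class of $E_8$ requires a sign depending on $q$ modulo $3$. For
generalized Green functions, Shoji treated $SL_n$ in [S1], and $Sp_N$, $SO_N$
in [S2]. The main theorem of [S3] asserts that split elements exist in all
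groups of classical type, spin groups included. L\"ubeck and Shoji [LuS]
revised the treatment of spin groups and conjectured that split elements exist
in every reductive group [LuS, Conjecture 1.10], the sign in $E_8$ being built
into the definition. They established this for exceptional groups, apart from
one class of $E_7$.

In this paper we show that the conjecture is false, and we find the correct
scalars. Let $q$ be odd and $G$ simply connected of type $E_7$. The class
$E_7(a_4)$ carries three non-trivial local systems, and we prove that the
product of their functions $Y_j$ is the constant $(-1)^{(q-1)/2}$. So this
class has no split element if $q\equiv3\pmod4$. We determine the scalars on all
the other classes of $E_7$ as well (Theorem 4.3).

The same sign occurs in $\Spin_{4n}$, already for the subregular class of
$\Spin_8$. Thus the existence statements for classical groups in [S3] and
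[LuS], read with the definitions given there, also need a correction. We give a
closed formula for $Y_j$ for every local system on a spin group which does not
come from $SO_N$, whether $F$ is split or not (Theorem 3.3). Combined with the
known results for the other types, this decides the conjecture for every split,
simply connected, almost simple group (Theorem 1.3). The existence of split
elements for non-split $F$ is not discussed here.

We use two tools. The first is a form of Shoji's Frobenius version [S2, 1.9] of
the restriction theorem, in which only one orbit of the centralizer has to be
examined. The reduction steps for spin groups are modelled on those of
[LS2, \S4] and [S3]. The second tool, needed for $E_7(a_4)$, is the
decomposition of Springer fibres of De Concini, Lusztig and Procesi [DLP]. It
turns the problem into three identities between the relative invariants of a
prehomogeneous space of dimension $17$.

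\section{Generalized Green functions}

\para{1.1.}
Let $\Bk$ be an algebraic closure of $\BF_q$, of characteristic $p$. Fix an
$F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T\subset B$. For
odd $q$, let $\eta$ be the quadratic character of $\BF_q^*$.

The generalized Springer correspondence [L1] divides the pairs $j=(C,\SE)$ into
series $\Fs=(L,C_0,\SE_0)$. Here $L$ is the Levi subgroup of a standard
parabolic subgroup $P$, and $(C_0,\SE_0)$ is a cuspidal pair for $L$. Any two
parabolic subgroups with Levi subgroup $L$ are conjugate [L1, 9.2]. The pairs
$j\in\Fs$ correspond to the irreducible representations $E_j$ of
$\SW_L=N_G(L)/L$, and the pair on the class containing $C_0$ corresponds to the
sign representation. The series with $L=T$ is called principal.

For each $F$-stable series choose $\vf_0:F^*\SE_0\to\SE_0$, an isomorphism of
finite order on the stalks. We write $\Xi$ for the collection of these choices.
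For the principal series we take the canonical $\vf_0$ unless $\Xi$ is said to
be arbitrary. \emph{We only consider $F$-stable series such that $F$ acts
trivially on $\SW_L$.} If $F$ is split, the second condition is automatic.

For $u\in C^F$ put
\[
\SP_u=\{gP\mid g\iv ug\in C_0U_P\},\qquad
\nu=\tfrac12(\dim Z_G(u)-\dim Z_L(u_0)),
\]
where $u_0\in C_0$. Then $\dim\SP_u\le\nu$, and $\SE_0$ defines a local system
$\dot\SE_0$ on $\SP_u$. By [L1, 6.5] and [L2, 24.2], there is an isomorphism of
$A_G(u)$-modules
\begin{equation*}\tag{1.1.1}
H^{2\nu}_c(\SP_u,\dot\SE_0)(\nu)\simeq\bigoplus_{j=(C,\SE)\in\Fs}E_j\otimes\SE_u ,
\end{equation*}
and the Frobenius map acts on the $j$-th summand as $1\otimes\psi_{j,u}$ for an
automorphism $\psi_{j,u}$ of $\SE_u$. The function in Lusztig's algorithm is
$Y_j(u)=\Tr\psi_{j,u}$. In the notation of [S3, 1.3], $2\nu=a_0+r$.

We often use the following fact. The top cohomology in (1.1.1) is a direct sum
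over the components of dimension $\nu$. Hence for a locally closed subset
$\Omega\subset\SP_u$ stable under $F$ and $Z_G(u)$, the space
$H^{2\nu}_c(\Omega,\dot\SE_0)(\nu)$ is a direct summand of it, compatibly with
both actions.

\para{1.2.}
Let $\tau$ be the automorphism of $A_G(u)$ induced by $F$, and $|\tau|$ its
order. The map $\psi_{j,u}$ intertwines the representation $\SE_u$ with its
twist by $\tau$. If $\tau=1$, it is therefore a scalar $\g_j(u)$. In that case,
with the usual labelling $u_a$ $(a\in A_G(u))$ of the $G^F$-classes in $C^F$,
\begin{equation*}\tag{1.2.1}
Y_j(u_a)=\g_j(u)\Tr(a,\SE_u).
\end{equation*}

Let $F$ be split. According to [S3, 1.4--1.6] and [LuS, 1.5, 1.7], $u$ is
\emph{split} for $\Xi$ if, for every $F$-stable $j=(C,\SE)$, the map
$\psi_{j,u}$ is the action of $\tau$ in some extension of $\SE_u$ to
$\langle\tau\rangle\ltimes A_G(u)$. Equivalently, $\psi_{j,u}^{|\tau|}=1$ for
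all these $j$. For $\tau=1$ this means that all $\g_j(u)$ are $1$. (For the
class $E_8(b_6)=D_8(a_3)$ and $q\equiv-1\pmod3$, one sign in the definition is
changed in [LuS, (1.7.3)]. We keep that convention.) Our main result is the
following.

\begin{thm}
Let $G$ be simply connected and almost simple, with $F$ split.
\begin{enumerate}
\item Let $q\equiv3\pmod4$. If $G$ is of type $E_7$, the class $E_7(a_4)$ has
no split element, for any $\Xi$. If $G$ is of type $D_{2n}$, $n\ge2$, there is
no $\Xi$ for which the regular and the subregular class both have split
elements.
\item In all other cases there is a $\Xi$ for which every unipotent class has a
split element.
\item In the cases of {\rm(i)}, there is a $\Xi$ for which every class has a
split element, apart from the following ones: the class $E_7(a_4)$, and the
classes of $\Spin_{4n}$ whose odd Jordan blocks have distinct sizes
$h_1<\dots<h_k$, $k>0$, congruent to $3,1,3,1,\dots,3,1$ modulo $4$. Each of
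these classes contains an element $u$ with $\tau=1$ such that $\g_j(u)=-1$ for
one $j$ and $\g_j(u)=1$ for all other $j$.
\end{enumerate}
\end{thm}

\para{1.4.}
Assertion (ii) is known for $SL_n$ by [S1], for $Sp_{2n}$ and for all of the
types $B,C,D$ in characteristic $2$ by [S2], and for $G_2,F_4,E_6,E_8$ by
[LuS]. We take these cases from the literature. Spin groups in odd
characteristic are treated in Section 3, and $E_7$ in Section 4. Neither
section depends on the existence theorems of [S3] or [LuS].

\section{Preliminaries on the Frobenius action}

\para{2.1.}
Let $Q=MU_Q$ be an $F$-stable standard parabolic subgroup. A series of $M$ is
also a series of $G$, and we use the same $\vf_0$ for both. Let $u\in Q^F$ be
unipotent, with image $u'\in M^F$. By [L1, 1.2],
\begin{equation*}\tag{2.1.1}
\dim Z_G(u)/Z_Q(u)\le\tfrac12(\dim Z_G(u)-\dim Z_M(u')).
\end{equation*}
We call $(u,Q)$ \emph{tight} if equality holds. Let $j=(C,\SE)$ and
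$j'=(C',\SE')$ be pairs for $G$ and $M$, with $u\in C$ and $u'\in C'$. The
group $Z_Q(u)$ acts on both stalks. We say that $j$ is \emph{linked} to $j'$ if
$\Hom_{Z_Q(u)}(\SE_u,\SE'_{u'})\ne0$.

\begin{lem}
Let $(u,Q)$ be tight and let $j$ be linked to $j'\in\Fs$. Then $j\in\Fs$, and
$f\psi_{j,u}=\psi_{j',u'}f$ for all $f\in\Hom_{Z_Q(u)}(\SE_u,\SE'_{u'})$. In
particular, if $\psi_{j,u}$ and $\psi_{j',u'}$ are scalars, they are equal.
\end{lem}

\begin{proof}
Let $\Omega\subset\SP_u$ be the inverse image of the orbit
$Z_G(u)Q/Q\subset G/Q$. The fibre over $Q$ is the variety $\SP^M_{u'}$ defined
for $M$. Let $\nu'$ be the corresponding integer, and
$H'=H_c^{2\nu'}(\SP^M_{u'},\dot\SE_0)(\nu')$. By tightness, the orbit has
dimension $\nu-\nu'$. So $H=H^{2\nu}_c(\Omega,\dot\SE_0)(\nu)$ is the space of
global sections of the equivariant local system on the orbit with stalk $H'$.
Thus
\[
\Hom_{A_G(u)}(\SE_u,H)=\Hom_{Z_Q(u)}(\SE_u,H')\supset
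E_{j'}\otimes\Hom_{Z_Q(u)}(\SE_u,\SE'_{u'}).
\]
Since $H$ is a summand of (1.1.1), we get $j\in\Fs$. Moreover the left side is
a subspace of $E_j$, on which the Frobenius map is the identity. On the right
side the Frobenius map acts by
$1\otimes(f\mapsto\psi_{j',u'}f\psi_{j,u}\iv)$. The lemma follows.
\end{proof}

\begin{lem}
Consider the following cases.
\begin{enumerate}
\item[(a)] $u$ lies in an $F$-stable Levi subgroup of $Q$.
\item[(b)] $C$ is induced from $C'$.
\item[(c)] $u$ is distinguished in $G$, and $|A_M(u')|$ is prime to $p$.
\end{enumerate}
In each case, every $j'$ has some $j$ linked to it. In cases {\rm(a)} and
{\rm(b)}, $(u,Q)$ is tight. In case {\rm(a)}, if $\psi_{j',u'}=1$ for all pairs
$j'$ on $C'$, then $\psi_{j,u}=1$ for all pairs $j$ on $C$.
\end{lem}

\begin{proof}
Put $H=Z_G(u)$. For the first assertion it suffices that $Q\cap H^0$ acts
trivially on $\SE'_{u'}$. Indeed, we can then induce $\SE'_{u'}$ to $A_G(u)$
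and take an irreducible constituent.

(a) After conjugating by $U_Q^F$ we have $u\in M$. A central cocharacter of $M$
defining $Q$ takes values in $H$. Hence $H\cap U_Q$ and $H^0\cap Q$ are
connected, and $\dim H=\dim Z_M(u)+a_++a_-$, where $a_\pm$ are the dimensions
of the intersections of $H$ with the radicals of $Q$ and of its opposite.
Applying (2.1.1) to both parabolic subgroups gives $a_\pm\le(a_++a_-)/2$, so
equality holds. Finally $Z_Q(u)$ acts on $\SE_u$ through $A_M(u)$, so the maps
$f$ of Lemma 2.2, for varying $j'$, have no common kernel. This gives the last
assertion.

(b) By [LS1], $\dim Z_G(u)=\dim Z_M(u')$. So both sides of (2.1.1) vanish, and
$H^0\subset Q$.

(c) $H^0$ is the product of the connected centre of $G$ and a unipotent group.
So the component group of $Q\cap H^0$ is a $p$-group.
\end{proof}

\para{2.4.}
Let $G$ be split and simply connected, and $p$ odd. Fix simple root subgroups
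$\Bu_i(\cdot)$ over $\BF_q$, and let $c_i$ be the corresponding coordinate
functions on the unipotent radical $U$ of $B$. Let $I$ be a set of pairwise
orthogonal simple roots with $\sum_{i\in I}\alpha_i\in2X(T)$, and let $L$ be
its Levi subgroup. The regular class $C_0$ of $L$ carries a cuspidal local
system $\SE_0$ whose restriction to $C_0\cap U$ is the quadratic Kummer sheaf
of
\[
\phi_I=\prod_{i\in I}c_i .
\]
We denote this series by $\Fs_I$. We normalize $\vf_0$ so that its
characteristic function on $(C_0\cap U)^F$ is $\eta\circ\phi_I$. The principal
series is $\Fs_\emptyset$.

\section{Proof of Theorem 1.3 -- the case of spin groups}

\para{3.1.}
In this section $p$ is odd and $G=\Spin(V)$, where $V$ is a quadratic space of
dimension $N\ge5$ over $\BF_q$. Until 3.4, $F$ need not be split. Let
$\beta:G\to SO(V)$ be the covering and $\{1,\ve\}$ its kernel. We describe a
unipotent element $u$ by the nilpotent element
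$x=2(\beta(u)-1)(\beta(u)+1)\iv$ of $\mathfrak{so}(V)$. This is compatible with
$F$, with conjugation, and with projections to Levi subgroups.

A \emph{spin series} is one on which $\ve$ acts by $-1$. We recall their
description from [L1, \S14] and [LS2, \S4]. Let $X_N$ be the set of Jordan
types $\la$ whose odd parts $h_1<\dots<h_k$ are distinct. Put
\[
d(\la)=\sharp\{i\mid h_i\equiv1\bmod4\}-\sharp\{i\mid h_i\equiv3\bmod4\}.
\]
A spin series has an invariant $d\in\BZ$. It contains one pair for each
$\la\in X_N$ with $d(\la)=d$, and no other pairs. We have
$\beta(L)=GL_2^m\times SO(V^0)$ with $\dim V^0=d(2d-1)$. The class $C_0$ is
regular in each $GL_2$, and has Jordan blocks $h^0_1<\dots<h^0_{|d|}$ on $V^0$,
where $h_a^0=4a-3$ if $d>0$ and $h_a^0=4a-1$ if $d<0$. For given $d$ there is
one series if $N$ is odd, and there are two if $N$ is even. These two have the
same $(L,C_0)$ if $d\ne0$. If $d=0$, their Levi subgroups are exchanged by the
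graph automorphism. For an $F$-stable spin series, $F$ acts trivially on
$\SW_L$, since it fixes the simple roots outside $L$.

Let $u\in G^F$ have type $\la\in X_N$. Decompose $V$ orthogonally over $\BF_q$
into Jordan blocks $V_i$ of sizes $h_i$ and a part with even blocks. Put
$\delta_i=\det V_i\in\BF_q^*/\BF_q^{*2}$. Let $y_i$ be the product, in the
Clifford algebra, of an orthonormal basis of $V_i$. Then $A_G(u)$ is a
$2$-group generated by $\ve$ and the $y_iy_{i'}$ [L1, 14.3], and
\begin{equation*}\tag{3.1.1}
F(y_i)=\eta(\delta_i)y_i .
\end{equation*}
So $\tau^2=1$, and $\tau=1$ if and only if all the $\delta_i$ are equal. In the
latter case we call $u$ \emph{balanced}. The same definition applies in $L$.

If $u$ is not balanced, then $\tau(a)=\ve a$ for some $a\in A_G(u)$. For $j$ in
a spin series, $\psi_{j,u}$ then anticommutes with $a$, so $Y_j(u)=0$. The
characteristic function of $\SE_0$ is not zero, so this argument for $L$ shows
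that $C_0^F$ contains balanced elements.

\para{3.2.}
We now construct representatives. For odd $h$ and $\delta\in\BF_q^*$, let
$W(h,\delta)$ have basis $e_1,\dots,e_h$ with
\[
xe_a=e_{a-1},\qquad (e_a,e_{h+1-a})=(-1)^{a-1}\delta ,
\]
where $e_0=0$ and all other products are zero. Its determinant is $\delta$
modulo squares.

Fix an $F$-stable spin series and $u_0\in C_0^F$, with nilpotent element $x_0$.
The group $P$ stabilizes an isotropic flag with steps
$\langle b_1,\dots,b_{2i}\rangle$, $1\le i\le m$. Choose the $b_i$ rational,
with $x_0b_{2i}=b_{2i-1}$ and $x_0b_{2i-1}=0$. Choose also a rational
isomorphism of $(V^0,x_0)$ with an orthogonal sum of spaces
$W(h^0_a,\delta^0_a)$.

Let $\la\in X_N$ with $d(\la)=d$. From the list of odd parts, repeatedly remove
two neighbouring entries which are incongruent modulo $4$, as long as possible.
There remain $h'_1<\dots<h'_{|d|}$, with $h_a'\ge h_a^0$ and
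$h_a'\equiv h_a^0\pmod4$. Let $(V_\la,x)$ be the orthogonal sum of the
following pieces. In each piece we specify a vector $w$ such that $D=\Bk[x]w$
is isotropic of even dimension $n$.

\smallskip
(I) For each pair of equal even parts $(n,n)$, the space $D\oplus D^*$, where
$D=\Bk[x]w$ is a Jordan block of size $n$.

(II) For each removed pair $h<h'$, the space $W(h,\delta)\perp W(h',\delta)$,
with bases $e_a$ and $e'_a$. Here $\delta$ may be chosen freely for each pair.
We put $n=(h+h')/2$ and $w=e_h+e'_n$.

(III) For each $a$, the space $W(h'_a,\delta_a^0)$, with $n=(h_a'-h_a^0)/2$ and
$w=e_n$.
\smallskip

In (II), $(w,x^sw)$ is zero for $s\ne h-1$, and for $s=h-1$ it is
$(-1)^{h-1}\delta+(-1)^{n-1}\delta=0$. So $D$ is indeed isotropic. Within its
piece, $D^\perp/D$ is $0$ in (I) and (II), and is $W(h^0_a,\delta_a^0)$ in
(III).

List the non-zero $D$ as $D_1,\dots,D_r$: first those of type (I), then those
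of type (II) in the order of removal, then those of type (III) by increasing
$a$. Concatenate their bases $x^{n-1}w,\dots,xw,w$. By Witt's theorem there is
a rational isometry $V_\la\to V$ which sends these vectors to
$b_1,\dots,b_{2m}$ and induces the chosen isomorphism on $V^0$. It carries $x$
to the nilpotent element of some $u_\la\in(u_0U_P)^F$ of type $\la$. We call
$u_\la$ a \emph{standard element over} $u_0$. If $u_0$ is balanced, we can
choose the $\delta$ in (II) so that $u_\la$ is balanced.

\begin{thm}
Let $j=(C,\SE)$ be the pair of type $\la$ in an $F$-stable spin series. Let
$u_0\in C_0^F$ be balanced, and let $\vf_0$ be the identity on the stalk at
$u_0$. Let $u_\la$ be a balanced standard element over $u_0$. Then $u_\la\in C$
and $\g_j(u_\la)=1$. Thus $Y_j((u_\la)_a)=\Tr(a,\SE_{u_\la})$ for all
$a\in A_G(u_\la)$.
\end{thm}

\begin{proof}
Let $Q_s\supset P$ be the stabilizer of the flag
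$D_1\subset\dots\subset D_1+\dots+D_s$, and $M_s$ its Levi subgroup, so that
$M_0=G$. Let $u^{(s)}$ be the image of $u_\la$ in $M_s$. It is regular in each
factor $GL(D_t)$, and on the orthogonal factor its odd blocks have distinct
sizes and equal determinants. Hence $A_{M_s}(u^{(s)})$ is a $2$-group on which
$F$ acts trivially.

We claim that $(u^{(s-1)},Q_s\cap M_{s-1})$ is tight in $M_{s-1}$ and falls
under Lemma 2.3. If $D=D_s$ has type (I), this is case (a). Otherwise the
orthogonal factor of $u^{(s-1)}$ has only odd blocks $V_i$, of distinct sizes
$l_1<l_2<\cdots$, and we are in case (c). The Lie algebra $\mathfrak z$ of its
centralizer is spanned by the odd powers of $x$ on each $V_i$ and by the
skew-adjoint extensions of the $\Bk[x]$-linear maps between different blocks.
So
\[
\dim\mathfrak z=\sum_i\frac{l_i-1}2+\sum_{i<i'}l_i .
\]
The dimension of the orbit of $D$ is at least that of the image of
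$\mathfrak zw$ modulo $D$. Let $b$ be the number of blocks larger than those of
the piece containing $D$.

In type (III), the right side of (2.1.1) is $\frac12((n+2nb)-n)=nb$. The space
$\mathfrak zw$ contains the kernel of $x^n$ on each larger block. This gives
dimension $nb$ modulo $D$.

In type (II), let $\sigma$ be the total size of the blocks smaller than $h$.
The right side of (2.1.1) is
\[
\tfrac12\bigl((n-1+h+2\sigma+2nb)-n\bigr)=\tfrac{h-1}2+\sigma+nb .
\]
The space $\mathfrak zw$ contains the vectors $x^te_h$ for odd $t<h$, all the
smaller blocks, and the kernel of $x^n$ on each larger block. Their sum meets
$D$ trivially, since $D$ projects injectively to $W(h',\delta)$. So equality
holds in (2.1.1), and the claim is proved.

Finally, the class of $u^{(r)}$ in $M_r$ is induced from $C_0$, and $u^{(r)}$
projects to $u_0$. We apply Lemmas 2.2 and 2.3 to $L\subset M_r$, then to
$M_r\subset M_{r-1}$, and so on. At each step we obtain a pair in the given
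series with $\psi=1$. The last of these pairs lies on the class of $u_\la$. It
has type $\la$, so it is $j$.
\end{proof}

\para{3.4.}
From now on $F$ is split. Suppose $4\mid N$, and let $\Fs_\pm$ be the two spin
series with $d=0$. The graph automorphism exchanging them is conjugation by a
rational vector $v$ with $(v,v)=1$, taken in the last hyperbolic plane. We
define $u_0$ and $\vf_0$ for $\Fs_-$ by transport from $\Fs_+$.

Let $u$ be balanced, with $d(\la)=0$ and $k>0$. Let $j_\pm\in\Fs_\pm$ be the
pairs on its class. Then
\begin{equation*}\tag{3.4.1}
\g_{j_-}(u)=\eta(\delta_1)\g_{j_+}(u).
\end{equation*}
Indeed, $Y_{j_-}(u)=Y_{j_+}(vuv\iv)$. Since $y_1$ commutes with $u$, we have
$vuv\iv=gug\iv$ with $g=vy_1\in G$. By (3.1.1), $g\iv F(g)$ is $1$ or $\ve$
according as $\eta(\delta_1)$ is $1$ or $-1$. Now use (1.2.1).

\para{3.5.}
We prove parts (ii) and (iii) of Theorem 1.3 for $G$. The series which are not
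spin series come from $SO(V)$. By [S2], they can be normalized so that each
class of $SO(V)$ contains an element at which all the $\psi_j$ are $1$. For
$\la\in X_N$ this is the element with
\begin{equation*}\tag{3.5.1}
\delta_i=(-1)^{(h_i-1)/2+i-1}
\end{equation*}
(see [S3, 3.1]; for odd $N$ the form is scaled so that
$\det V=(-1)^{(N-1)/2}$). These invariants determine the $SO(V)^F$-class within
the geometric class. If $\la\notin X_N$, the unipotent lift of Shoji's element
is split in $G$.

For each $F$-stable spin series choose $u_0$ satisfying (3.5.1). When two
series have the same $(L,C_0)$, take the same $u_0$, and when $d=0$ follow 3.4.
Normalize $\vf_0$ on the stalk at $u_0$ so that it is $1$ if $u_0$ is balanced,
and so that its square is $1$ otherwise.

Let $C$ have type $\la\in X_N$ and carry an $F$-stable spin series. In (3.5.1),
neighbouring parts which are incongruent modulo $4$ have the same $\delta_i$,
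and removing them does not change the formula for the other parts. So there is
a standard element $u\in C^F$ over $u_0$ satisfying (3.5.1). If $d=0$ and
$k>0$, we take it with respect to $\Fs_+$. We have $\psi_{j,u}=1$ for all $j$
outside the spin series.

Suppose that $u$ is not balanced, so that $|\tau|=2$. Over $\BF_{q^2}$, both
$u$ and $u_0$ are balanced and all $\delta_i$ are squares. Theorem 3.3 and
(3.4.1), applied to $F^2$, give $\psi_{j,u}^2=1$ for the remaining $j$. Hence
$u$ is split.

Suppose that $u$ is balanced. Then so is $u_0$. Theorem 3.3 gives $\g_j(u)=1$,
except possibly for $j=j_-$ when $d=0$ and $k>0$. In that case (3.4.1) gives
\[
\g_{j_-}(u)=\eta(-1)^{(h_1-1)/2}.
\]
This is $-1$ only if $q\equiv h_1\equiv3\pmod4$. For $q\equiv3\pmod4$, an
element satisfying (3.5.1) is balanced exactly when the residues of the $h_i$
modulo $4$ alternate. This proves (ii) and (iii).

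Part (i) follows from the next proposition, since a change of $\Xi$ multiplies
the products for the two classes by the same constant.

\begin{prop}
Let $G$ be split of type $D_r$, with $r\ge4$ even. There are three series, each
having one pair on the regular class and one on the subregular class, with the
following property. For the normalization of\/ {\rm2.4}, the product of the
three scalars $\g_j(u)$ is $1$ for every regular $u\in G^F$, and is $\eta(-1)$
for every subregular $u\in G^F$.
\end{prop}

\begin{proof}
The two classes have types $(1,2r-1)$ and $(3,2r-3)$. For both, $A_G(u)$ is the
centre $(\BZ/2\BZ)^2$ of $G$, and $\tau=1$. In Bourbaki's numbering, the branch
node $r-2$ has the neighbours $r-3$, $r-1$, $r$. Put $I'=\{1,3,\dots,r-5\}$,
which is empty for $r=4$, and
\[
I_{r-3}=\{r-1,r\},\quad I_{r-1}=I'\cup\{r-3,r\},\quad I_r=I'\cup\{r-3,r-1\}.
\]
The series $\Fs_{I_a}$ have the three non-trivial central characters. By
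(1.2.1), the product of the three scalars is therefore constant on $C^F$. For
the regular element $\prod_i\Bu_i(1)$, each scalar is $1$ by Lemmas 2.2 and
2.3(b).

Let $R$ be the minimal parabolic subgroup of the node $r-2$. Take a rational
$u$ in the dense $R$-orbit on $U_R$. It is subregular. For each neighbour $a$
of $r-2$, the quotient $U_R/[U_R,U_R]$ has a two-dimensional summand for the
subgroup $SL_2$ of $R$. Identify each summand with $\Bk^2$, and let $v_a$ be
the component of $u$. We can arrange that
\[
c_a(g\iv ug)=\det(ge,v_a)\qquad(g\in SL_2)
\]
for one fixed rational vector $e$. Since the orbit is dense, the $v_a$ are
pairwise independent and $c_i(u)\ne0$ for $i\le r-4$.

Fix $a$, and choose $g\in SL_2(\BF_q)$ with $ge=v_a$. At $g\iv ug$ we have
$c_a=0$ and $c_b=\det(v_a,v_b)$ for the other two neighbours $b$, while $c_i$
is unchanged for $i\le r-4$. The projection of $g\iv ug$ to the Levi subgroup
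of $I_a\cup\{a\}$ lies in $C_0$, and its class induces the subregular class. By
Lemmas 2.2 and 2.3(a),(b), the scalar for $\Fs_{I_a}$ is
$\eta(\phi_{I_a}(g\iv ug))$. The product over $a$ is
\[
\eta\Bigl(\prod_{i\in I'}c_i(u)^2\prod_{a\ne b}\det(v_a,v_b)\Bigr)=\eta(-1)^3 .
\qedhere
\]
\end{proof}

\rem{3.7.}
For $r=4$ there is a simple check. Count the rational lines $\Bk ge$, distinct
from the three lines $\Bk v_a$, at which all three values
$\eta(\phi_{I_a}(g\iv ug))$ are $1$. A character sum gives
$(q-2-\g_1-\g_3-\g_4)/4$, where $\g_a$ is the scalar for $\Fs_{I_a}$. If all
$\g_a$ were $1$, this would be $(q-5)/4$, which is not an integer for
$q\equiv3\pmod4$. Such counts are values of the two-parameter Green functions
of $\Spin_8^+(q)$, which were computed by Malle and Rotilio [MR].

The argument of [S3] misses the sign because Lemma 3.5 there claims that
$\tau\ne1$ whenever $q\equiv3\pmod4$. This fails for the two classes in
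Proposition 3.6.

\section{Proof of Theorem 1.3 -- the case of $E_7$}

\para{4.1.}
Let $G$ be simply connected of type $E_7$, with centre $Z$. We number the nodes
so that $1,3,4,5,6,7$ form a chain and $2$ is joined to $4$. Until 4.9, $p$ is
odd and $Z=\{1,z\}$. Put $I=\{2,5,7\}$, $\Fs=\Fs_I$ and
$u_0=\Bu_2(1)\Bu_5(1)\Bu_7(1)$. The group $\SW_L$ has type $F_4$.

We use the following facts from the tables in [Sp2] and [LiS]. There are $45$
unipotent classes. The non-cuspidal series are the principal series, $\Fs$,
and, for $p=3$, two series with $L$ of type $E_6$ which live on the classes
$E_6$ and $E_7$. The series $\Fs$ lives on the $21$ classes listed in 4.2. For
these, $A_G(u)=Z$, with the following exceptions:
\begin{itemize}
\item $A_G(u)=Z\times\BZ/2\BZ$ for $D_4(a_1)+A_1$, $E_7(a_3)$ and $E_7(a_4)$;
\item $A_G(u)=Z\times S_3$ for $E_7(a_5)$;
\item $A_G(u)=Z\times\BZ/3\BZ$ for the regular class if $p=3$.
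\end{itemize}
The only cuspidal pair on a non-regular class is a local system of rank one on
$E_7(a_5)$, on which $z$ acts by $-1$.

Call $u\in G^F$ \emph{Green-split} if $F$ fixes every irreducible component of
the Springer fibre $\SB_u$. Equivalently, $\psi_{j,u}=1$ for all $j$ in the
principal series. Every class of $E_7$ contains such an element, for any $p$
([BS], [G]; see also [Lu]).

\para{4.2.}
For a set $K$ of nodes, let $M_K$ be its Levi subgroup. Let
$I\subset J\subset K$, and let $U_J^K$ be the radical of the standard parabolic
subgroup of $M_K$ with Levi subgroup $M_J$. Let $O_{J,K}$ be the intersection
of $u_0U_J^K$ with the class of $M_K$ induced from the $M_J$-class of $u_0$. It
is open and dense in $u_0U_J^K$, and lies in the class $C$ of the following
table.
\[
\begin{array}{l|c||l|c|c}
C\quad(J=I)&K\setminus I&C&J\setminus I&K\setminus I\\ \hline
(3A_1)''&\emptyset&D_4(a_1)+A_1&3&3,4\\
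4A_1&1&D_5(a_1)+A_1&3&1,3,4\\
A_2+3A_1&1,3&D_6(a_1)&3&3,4,6\\
(A_3+A_1)''&6&D_6(a_2)&6&3,4,6\\
A_3+2A_1&1,6&E_7(a_1)&3&1,3,4,6\\
A_3+A_2+A_1&1,3,6&E_7(a_2)&6&1,3,4,6\\
D_4+A_1&3,4&E_7(a_3)&1,3&1,3,4,6\\
A_5''&4,6&E_7(a_4)&1,3,6&1,3,4,6\\
A_5+A_1&1,4,6&E_7(a_5)&1,4,6&1,3,4,6\\
D_5+A_1&1,3,4&&&\\
D_6&3,4,6&&&\\
E_7&1,3,4,6&&&
\end{array}
\]
To check the table, note that $M_J$ has type $A$ in every row. For
$J\setminus I=\emptyset$, $\{3\}$, $\{6\}$, $\{1,3\}$, $\{1,3,6\}$,
$\{1,4,6\}$, the element $u_0$ is Richardson in $M_J$ for a Levi subgroup of
type $\emptyset$, $A_1$, $2A_1$, $A_2$, $A_2+2A_1$, $2A_2+A_1$ respectively. By
transitivity of induction, $O_{J,K}$ lies in the corresponding Richardson class
of $M_K$, and these classes are listed in [Sp1].

\begin{thm}
Let $C,J,K$ be as in the table. Then $O_{J,K}^F$ contains Green-split elements.
For any such element $u$ we have $\tau=1$, and the following hold.
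\begin{enumerate}
\item If $C\ne E_7(a_4)$, then $\g_j(u)=1$ for every $j\in\Fs$ on $C$.
\item If $C=E_7(a_4)$, exactly one of the two pairs $j\in\Fs$ on $C$ has the
property that $E_j$ contains the sign representation of $N_{M_J}(L)/L$. Call it
$j_1$, and call the other one $j_2$. Then $\g_{j_1}(u)=1$ and
$\g_{j_2}(u)=\eta(-1)$.
\end{enumerate}
\end{thm}

The proof is given in 4.8. We first study $E_7(a_4)$.

\para{4.4.}
Let $R=R_0U_R$ be the standard parabolic subgroup whose Levi subgroup $R_0$ has
the nodes $2,3,5,6$. It is the parabolic subgroup attached to the weighted
Dynkin diagram of $C=E_7(a_4)$, and $\dim Z_G(u)=\dim R_0=17$. The derived
group of $R_0$ is $SL(V_2)\times SL(V_2')\times SL(V_3)$, with the nodes $3$,
$2$ and $\{5,6\}$. By the commutator relations,
\[
\bar U=U_R/[U_R,U_R]\simeq V_2\oplus(V_2\otimes V_2'\otimes V_3)\oplus V_3^*
\]
over $\BF_q$. The centre of $R_0$ scales the three summands independently. We
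write the coordinates as $v_r$, $t_{rsk}$, $w_k$, with $r,s\in\{0,1\}$ and
$k\in\{0,1,2\}$. They belong to the roots
\[
\alpha_1+r\alpha_3,\qquad \alpha_4+r\alpha_3+s\alpha_2+\theta_k,\qquad
\alpha_5+\alpha_6+\alpha_7-\theta_k ,
\]
where $\theta_0=0$, $\theta_1=\alpha_5$ and $\theta_2=\alpha_5+\alpha_6$.

Put $t_{rs}=(t_{rs0},t_{rs1},t_{rs2})\in V_3$. Define $a,b\in V_2\otimes V_2'$
by $b_{rs}=\sum_kt_{rsk}w_k$ and
\begin{align*}
a_{00}&=\det(t_{00},t_{01},t_{10}),&a_{01}&=\det(t_{00},t_{01},t_{11}),\\
a_{10}&=-\det(t_{00},t_{10},t_{11}),&a_{11}&=-\det(t_{01},t_{10},t_{11}).
\end{align*}
For $m\in V_2\otimes V_2'$, the determinant of the $4\times4$ matrix with rows
$(t_{rs},m_{rs})$ is $a_{00}m_{11}+a_{11}m_{00}-a_{01}m_{10}-a_{10}m_{01}$. So
$a$, like $b$, depends equivariantly on $(t,w)$, and
\begin{equation*}\tag{4.4.1}
a_{00}b_{11}+a_{11}b_{00}-a_{01}b_{10}-a_{10}b_{01}=0 .
\end{equation*}
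We obtain three relative invariants of $R$,
\[
f_1=\det a,\qquad f_2=\det b,\qquad
f_3=\det\begin{pmatrix}
v_0b_{10}-v_1b_{00}&v_0b_{11}-v_1b_{01}\\
v_0a_{10}-v_1a_{00}&v_0a_{11}-v_1a_{01}\end{pmatrix},
\]
which we also regard as functions on $U_R$.

\begin{lem}
The set $O=\{y\in U_R\mid f_1f_2f_3(y)\ne0\}$ is the dense $R$-orbit in $U_R$.
It lies in $C$, and $Z_G(u)\subset R$ for $u\in O$.
\end{lem}

\begin{proof}
We first show that the image of $O$ in $\bar U$ is one $R_0$-orbit. If
$f_1\ne0$, then $t$ maps $V_3^*$ isomorphically onto the hyperplane orthogonal
to the non-degenerate tensor $a$. So we can move $t$ to the point with
$t_{rs}=\epsilon_{r+s}$, where $\epsilon_0,\epsilon_1,\epsilon_2$ is the basis
of $V_3$. Then $b$ is an arbitrary symmetric matrix and
$f_3=b_{00}v_1^2-2b_{01}v_0v_1+b_{11}v_0^2$. The condition $f_2f_3\ne0$ says
that this binary form has two distinct roots and that $v$ is a third point of
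$\mathbf P^1$. The stabilizer of $t$ contains a diagonal $SL_2$ and the
scalings of $v$ and of $w$, so it is transitive on such $(v,w)$.

Next we use the theorem on unipotent pieces, conjectured in [L3] and proved in
[CP]. Each weighted Dynkin diagram $\Delta$ of characteristic zero defines a
filtration $G_0^\Delta\supset G_1^\Delta\supset\cdots$ of a parabolic subgroup.
There is a non-empty open subset $X^\Delta\subset G_2^\Delta$, stable under
conjugation by $G^\Delta_0$ and under multiplication by $G_3^\Delta$, such that
the unipotent variety is the disjoint union of the sets $gX^\Delta g\iv$, over
all $\Delta$ and all $g\in G/G_0^\Delta$.

There are $45$ diagrams and $45$ classes. Hence each $X^\Delta$ is a single
$G_0^\Delta$-orbit, whose elements have their centralizers in $G_0^\Delta$. For
our diagram, $G_0^\Delta=R$, $G_2^\Delta=U_R$ and $G_3^\Delta=[U_R,U_R]$. By
the first paragraph $O\subset X^\Delta$, and so $O=X^\Delta$.
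\end{proof}

The coordinates $t_{000},t_{011},w_2$ belong to the roots
\[
\Sigma=\{\alpha_4,\ \alpha_2+\alpha_4+\alpha_5,\ \alpha_7\}
=s_2s_4\{\alpha_2,\alpha_5,\alpha_7\}.
\]
If $n\in N_G(T)^F$ maps $\{\alpha_2,\alpha_5,\alpha_7\}$ to $\Sigma$, it
transports $\phi_I$ to $\kappa_nt_{000}t_{011}w_2$ for some
$\kappa_n\in\BF_q^*$.

\begin{lem}
The class of $\kappa_n$ modulo squares does not depend on $n$.
\end{lem}

\begin{proof}
Let $m\in N_G(T)^F$ permute $\alpha_2,\alpha_5,\alpha_7$, and let
$e_2,e_5,e_7$ be rational root vectors. On the module of dimension $56$ these
commute, and $m(e_2e_5e_7)m\iv=\kappa\,e_2e_5e_7$ for some $\kappa$. We must
show that $\kappa$ is a square. The element
$\omega=(\alpha_2+\alpha_5+\alpha_7)/2$ is a weight of this module. Let $y$ be
a non-zero rational vector of weight $-\omega$. Then $my=cy$ with
$c\in\BF_q^*$. For the invariant symplectic form we have
$\langle e_2e_5e_7y,y\rangle\ne0$. Invariance under $m$ gives $\kappa c^2=1$.
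\end{proof}

By rescaling the summand $V_3^*$, we may assume that all the $\kappa_n$ are
squares.

\begin{prop}
The functions $Y_j$ of the three non-trivial local systems on $E_7(a_4)$ are
given on $O^F$ by $\eta(f_2f_3)$ and $\eta(f_1f_3)$, for the two pairs in
$\Fs$, and by $\eta(-f_1f_2)$, for the pair in the principal series. Their
product is the constant $\eta(-1)$ on $C^F$.
\end{prop}

\begin{proof}
Consider three linear forms $\mu$ on the root lattice. The last column lists
the coordinates of $\bar U$ on whose roots $\mu$ is negative.
\[
\begin{array}{c|c|l}
&(\mu(\alpha_1),\dots,\mu(\alpha_7))&\text{negative coordinates}\\ \hline
\text{(A)}&(-1,3,2,0,-3,2,0)&v_0,\ t_{001},\ t_{101},\ t_{002},\ w_0\\
\text{(B)}&(1,3,-2,0,-3,6,0)&v_1,\ t_{001},\ t_{101},\ t_{100},\ t_{111}\\
\text{(C)}&(1,2,2,1,-2,-2,3)&t_{001},\ t_{002},\ t_{012},\ t_{102},\ w_0
\end{array}
\]
In (A) and (B), $\mu$ is zero on $\Sigma$. On all other coordinates $\mu$ is
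positive. Perturb $\mu$ slightly, so that the only roots on which it vanishes
are $\pm\Sigma$ in (A) and (B), and so that it vanishes on no root in (C). Let
$P'\supset T$ be the parabolic subgroup with the roots $\mu\ge0$. By 1.1,
$P'=nPn\iv$ in (A) and (B), with $n$ as in Lemma 4.6. In (C), $P'$ is a Borel
subgroup, and we work with the principal series. The image of $U_R\cap P'$ in
$\bar U$ is the subspace on which the five listed coordinates vanish.

In both (A) and (B) we find on this subspace
\[
a_{00}=t_{000}t_{011}t_{102},\qquad b_{10}=t_{102}w_2 .
\]
In (A), $b_{00}=0$, so $f_2=-b_{01}b_{10}$ and $f_3=-v_1^2b_{01}a_{00}$. In
(B), $a_{10}=0$, so $f_1=a_{00}a_{11}$ and $f_3=v_0^2b_{10}a_{11}$. In (C),
$a_{00}=b_{00}=0$, so (4.4.1) gives $a_{10}b_{01}=-a_{01}b_{10}$. Therefore
\begin{equation*}\tag{4.7.1}
\begin{aligned}
\text{(A)}&&f_2f_3&=(v_1b_{01}t_{102})^2\,t_{000}t_{011}w_2,\\
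\text{(B)}&&f_1f_3&=(v_0a_{11}t_{102})^2\,t_{000}t_{011}w_2,\\
\text{(C)}&&-f_1f_2&=(a_{01}b_{10})^2 .
\end{aligned}
\end{equation*}
Each $P'$ meets $O$. For (A) and (B), take
$(t_{00},t_{01},t_{10},t_{11})=(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_0)$
and $w=(0,1,1)$, with $v=(0,1)$ and $v=(1,0)$ respectively. Then
$f_1=f_2=f_3=-1$. For (C), take $t_{rs}=\epsilon_{r+s}$, $w=(0,1,0)$ and
$v=(1,1)$. Then $(f_1,f_2,f_3)=(1,-1,-2)$.

Fix one of the three cases, and let $f$ be the left side of (4.7.1). The sum of
the roots in $\Sigma$ lies in $2X(T)$. So (4.7.1) shows that the weight of $f$
lies in $2X(T)$, and hence is twice a character of $R$. Thus the Kummer sheaf
$\SK_f$ on $O$ is $R$-equivariant. By Lemma 4.5 it extends to a
$G$-equivariant local system on $C$, with its Frobenius structure.

Let $O'$ be the set of $y\in O\cap P'$ whose image in the Levi subgroup of $P'$
is regular. It is open and dense in $U_R\cap P'$. Consider the $R$-equivariant
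map
\[
\mathcal X=R\times^{R\cap P'}O'\to O,\qquad(r,y)\mapsto ryr\iv .
\]
Its fibre over $u\in O^F$ is the set $\Omega$ of points of $\SP_u$ in the
$R$-orbit of $P'$. Since $R_0\cap P'$ is a Borel subgroup of $R_0$,
\[
\dim\Omega=\dim R/(R\cap P')+\dim(U_R\cap P')-\dim U_R
=\dim R_0/(R_0\cap P')=5=\nu .
\]
By (4.7.1) and Lemma 4.6, the pull-backs of $\SE_0$ and $\SK_f$ to $O'$ are
isomorphic, compatibly with $F$. Since $R\cap P'$ is connected, the isomorphism
is equivariant, and extends to $\mathcal X$. Hence $\dot\SE_0|_\Omega$ is the
constant sheaf with value $(\SK_f)_u$, compatibly with $F$ and $Z_G(u)$. The
sum of the components of $\Omega$ now gives an embedding of $(\SK_f)_u$ into
$H_c^{2\nu}(\Omega,\dot\SE_0)(\nu)$, which commutes with $F$ and $A_G(u)$. By
(1.1.1), $j=(C,\SK_f)$ lies in the series under consideration, and
$Y_j=\eta\circ f$ on $O^F$.

The polynomial $f_1f_2$ is not a square over $\Bk$, since $f_1$ does not
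involve $w$, while $f_2$ is a quadratic form of rank $3$ in $w$. So the local
system in (C) is non-trivial, and those in (A) and (B) are distinct. Finally,
the product of the three polynomials $f$ is $-(f_1f_2f_3)^2$.
\end{proof}

\para{4.8.}
\emph{Proof of Theorem 4.3.}
Since $M_J$ has type $A$, we have $A_{M_J}(u_0)=Z$. The $M_J$-class $C'$ of
$u_0$ thus carries two pairs, the trivial one and a pair $j'\in\Fs$. Both have
$\psi=1$ at $u_0$, by Lemma 2.3(a). Let $Q$ be the standard parabolic subgroup
of $M_K$ with Levi subgroup $M_J$, and let $u\in O_{J,K}^F$. By Lemmas 2.2 and
2.3(b):

\smallskip\noindent
(4.8.1)\ \emph{Some pair $j\in\Fs$ of $M_K$ is linked to $j'$. If a pair $j$ is
linked to $j'$ or to the trivial pair, and $\psi_{j,u}$ is a scalar, then
$\psi_{j,u}=1$.}
\smallskip

If $M_K\ne G$, then $u$ is regular in the factors of type $A$, and has two
Jordan blocks in a factor of type $D$. So $A_{M_K}(u)=Z$, and $\psi=1$ for both
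pairs of $M_K$. By Lemma 2.3(a), $\psi_{j,u}=1$ for all pairs $j$ on $C$, which
also forces $\tau=1$. For $E_7$, $E_7(a_1)$ and $E_7(a_2)$, we have $\tau=1$.
Each of these classes carries one pair in $\Fs$ and only the trivial pair in
the principal series, so (4.8.1) suffices.

There remain $E_7(a_3)$, $E_7(a_4)$ and $E_7(a_5)$. By [LS1], the set
$\CQ=\{gQ\mid g\iv ug\in C'U_Q\}$ is a finite $Z_G(u)$-orbit. It is
$A_G(u)/A_Q$, where $A_Q\supset Z$ is the image of $Z_Q(u)$. In this situation
the restriction theorem [LS2, 0.4] says that a pair $j$ of $G$ is linked to a
pair $j''$ of $M_J$ if and only if they lie in the same series and the
restriction of $E_j$ contains $E_{j''}$.

\smallskip
\emph{The class $E_7(a_3)$.} The non-trivial character of $A_G(u)/Z$
corresponds to $\phi_{21,6}$ [Sp2], the exterior square of the reflection
representation. The trivial pair on $C'$ corresponds to the character of the
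Weyl group of $M_J$ which is the sign on $A_2$ and trivial on $3A_1$. This
character occurs in $\phi_{21,6}$, on the line spanned by
$\alpha_1\wedge\alpha_3$. Hence $A_Q=Z$. All four characters of $A_G(u)$ are
then linked to $j'$ or to the trivial pair, and (4.8.1) gives $\psi_{j,u}=1$
for all of them.

\smallskip
For the other two classes we first show that $O^F_{J,K}$ contains a Green-split
element. Let $u_1\in C^F$ be Green-split, and form $\CQ$ for $u_1$. The fibre
of $\SB_{u_1}\to G/Q$ over a point of $\CQ$ has dimension $\dim\SB_{u_1}$, so
it contains a component of $\SB_{u_1}$. Hence $F$ fixes this point, and $u_1$
is $G^F$-conjugate to an element of $C'^FU_Q^F$. As $A_{M_J}(u_0)=Z$, the group
$(M_J/Z)^F$ is transitive on $C'^F$. Conjugation by this group preserves
Green-split elements, which proves our assertion.

Now let $u\in O^F_{J,K}$ be Green-split. All characters of $A_G(u)/Z$ are in
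the principal series, so $\tau$ is trivial on $A_G(u)/Z$. Moreover $\tau$ fixes
each linear character of $A_G(u)$ which lies in $\Fs$. It follows that
$\tau=1$.

\smallskip
\emph{The class $E_7(a_5)$.} A regular unipotent element of $L$ lies in a
unique Borel subgroup of $L$. So $\SP_u$ is in bijection with an open subset of
$\SB_u$, and $F$ fixes all its components. Let $X$ be the set of components of
the double cover of $\SP_u$ which defines $\dot\SE_0$. The element $z$ acts as
the covering involution, and (1.1.1) is the $(-1)$-eigenspace of $z$ on
$\Ql[X]$. Also $F(y)\in Zy$ for $y\in X$, and $F$ commutes with $A_G(u)$. So
$F$ acts on each $A_G(u)$-orbit in $X$ as $1$ or as $z$.

There are two pairs in $\Fs$ on $C$, of ranks $1$ and $2$. Choose an orbit
$X_1$ such that $\Ql[X_1]$ contains the representation of degree $2$. The
stabilizer $H$ of a point of $X_1$ fixes a non-zero vector of this
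representation. So $H$ contains neither $z$ nor an element of order $3$, and
$|H|\le2$. Hence some linear character of $Z\times S_3$ is trivial on $H$ and
non-trivial on $z$. It occurs in $\Ql[X_1]$, so it is the pair of rank $1$ in
$\Fs$. Thus the two pairs have the same scalar, and by (4.8.1) this scalar is
$1$.

\smallskip
\emph{The class $E_7(a_4)$.} Take a class of parabolic subgroups with
Richardson class $C$. By the restriction theorem, the number of its members
whose radical contains $u$ depends only on the conjugacy class of the Levi
subgroup. For $R$ this number is $1$, by Lemma 4.5. All Levi subgroups of type
$A_2+2A_1$ are conjugate, and by 4.2, $u$ lies in the radical of a parabolic
subgroup of this type contained in $Q$. Hence $Z_G(u)\subset Q$, and exactly
one pair $j_1$ is linked to $j'$. As $E_{j'}$ is the sign representation, $j_1$
is characterized as in the theorem. We have $\g_{j_1}(u)=1$ by (4.8.1). Since
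$u$ is Green-split, Proposition 4.7 gives $\g_{j_2}(u)=\eta(-1)$. \qed

\para{4.9.}
We now deduce Theorem 1.3 for $E_7$. On $E_7(a_4)$ the group $A_G(u)$ is
abelian and all its characters are $F$-stable, so $\tau=1$ for every
$u\in C^F$. Let $j_0$ be the non-trivial pair in the principal series and
$\mathbf 1$ the trivial pair. By Proposition 4.7,
\[
\frac{\g_{j_1}(u)}{\g_{j_2}(u)}\cdot\frac{\g_{j_0}(u)}{\g_{\mathbf 1}(u)}=\eta(-1).
\]
The left side does not depend on $\Xi$, and it is $1$ for a split element. This
proves (i).

For (ii) and (iii) with $p$ odd, take the elements of Theorem 4.3 in the
classes of the table, with $\prod_i\Bu_i(1)$ in the regular class. Normalize
each cuspidal pair of $G$ at the chosen element. For $p=3$, normalize the two
series of type $E_6$ at the projection of $\prod_i\Bu_i(1)$ to their Levi
subgroup, and take this projection as the representative of the class $E_6$.
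Lemmas 2.2 and 2.3 show that $\psi=1$ on these two series. All remaining
classes carry only the principal series, and we take Green-split elements in
them.

Finally let $p=2$. By [Sp2], the only non-cuspidal series besides the principal
one has $L$ of type $D_4$ and $\SE_0$ of order $2$. On a class carrying this
series, $A_G(u)$ is cyclic of order $2$ or $4$, with trivial action of $F$. The
only non-trivial, non-cuspidal pair $j$ on such a class is the character of
order $2$. Let $\vf_0$ be the identity at some point of $C_0^F$. As in 4.8, the
Frobenius map then acts on (1.1.1) by a signed permutation, so
$\g_j(u)=\pm1$. Twisting $u$ by a generator of $A_G(u)$ changes this sign, so
we can make it $1$. We normalize the cuspidal pairs at the resulting element,
and take Green-split elements in the other classes. This completes the proof of
Theorem 1.3. \qed

\end{document}
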